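# Rigidity of the Spin Dimer Excitation Spectrum and Model-Independent Identification of Superexchange Pathways

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a converse of the dimer model used to locate the dominant exchange in VODPO₄·½D₂O. If the powder neutron spectrum of a bilinear spin Hamiltonian is a single dispersionless line, the spins form singlet clusters that interact only through their total spins. This holds for any spin, geometry, range and exchange anisotropy. For spin ½ and a nondegenerate ground state the clusters are dimers. For spin-½ Heisenberg exchange the conclusion is stable: the rms width of the spectrum bounds the dimer exchange, its singlet content and the couplings to other spins, at any temperature and independently of system size. That width can be bounded from unnormalized powder data in the wavevector range already used for this compound.

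---

Exchange constants in quantum magnets are usually obtained by comparing a neutron spectrum with the prediction of a trial Hamiltonian. Agreement shows that the trial is adequate, but a different Hamiltonian might do equally well. The question arises even for the spin dimer, the elementary unit of alternating chains and ladders. In this Letter we find all bilinear exchange Hamiltonians that share the single-line spectrum of a dimer, and we give error bounds for spectra that only approximate it. The identification of a superexchange pathway can then be made without assuming a dimer model.

The best-known such identification is due to Tennant *et al.* [1], who observed a dispersionless mode at 7.81(4) meV in VODPO₄·½D₂O (VODPO). They fitted its intensity to the isolated-dimer form [2]

$$I(Q,E)\propto |F(Q)|^2\,(1-\operatorname{sinc}QR)\,\delta(E-\Delta),\tag{1}$$

where $\operatorname{sinc}x=\sin x/x$, and found $R=4.43(7)$ Å. This selects the V-O-P-O-V pathway P2 (4.32 Å) over the V-O-V pathway P1 (3.09 Å). It also helped to overturn the ladder picture of (VO)₂P₂O₇ [3]. The fit presupposes isolated pairs, however, and sets no limit on the couplings it omits.

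Later work removes this assumption only in part. The first-moment sum rule [4] gives the products $J_{ij}\langle\vec S_i\cdot\vec S_j\rangle$ and is widely applied to powders [5]. Exact equal-time correlations determine a nondegenerate ground state and, at nonzero temperature, the couplings, although nonconstructively [6]. Paul, Schuster and Alicea [7] recently gave rigorous reconstruction protocols for momentum-resolved data. Two of these need high temperature or a polarizing field. The third is guaranteed for a bond only if its correlation matrix is nonsingular, a condition that fails on every interdimer bond in a product of singlets.

It is also known which Hamiltonians have a given singlet product as an eigenstate [8], and that fully frustrated ladders have a dispersionless triplet line [9]. These results start from a known state or model. We start from the spectrum, and to our knowledge statements (A)–(E) below are new.

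We consider $N$ spins of length $s$ at distinct positions $\vec r_j$, with

$$H=\sum_{i<j}\vec S_i\cdot J_{ij}\vec S_j .\tag{2}$$

The $J_{ij}=J_{ji}^{T}$ are arbitrary real $3\times3$ matrices, and $J_{ii}=0$. For spin ½ this is the most general two-spin interaction in zero field. As in Eq. (1), the ions have a common form factor, nonzero in the range of $Q$ considered, and an isotropic $g$-factor. The state $\rho=\sum_m\rho_m|m\rangle\langle m|$ is any mixture of eigenstates, and

$$S_{jk}(E)=\sum_{m,n,a}\rho_m\langle m|S_j^a|n\rangle\langle n|S_k^a|m\rangle\,\delta(E-E_n+E_m).\tag{3}$$

The local spectrum $S_{ii}(E)$ has total weight $s(s+1)$. We write $\bar E_i$ for its mean and define its rms width about an energy $\Delta>0$ by

$$\sigma_i^2=\frac1{s(s+1)}\int (E-\Delta)^2S_{ii}(E)\,dE .\tag{4}$$

The integral includes all magnetic weight, elastic and multimagnon alike. Note that $|\bar E_i-\Delta|\le\sigma_i$.

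Our method is to convert this width into a static quantity. For vector operators let $(\vec U,\vec V)=\sum_a{\rm Tr}\,\rho\,U^{a\dagger}V^a$, with seminorm $\|\cdot\|$. The equation of motion is $[H,\vec S_i]=i\vec S_i\times\sum_jJ_{ij}\vec S_j$. Since $i\vec S_i\times\vec S_i=-\vec S_i$,

$$\vec\xi_i\equiv[H,\vec S_i]-\Delta\vec S_i=i\vec S_i\times\vec g_i,\qquad \vec g_i\equiv\Delta\vec S_i+\sum_jJ_{ij}\vec S_j .\tag{5}$$

Inserting eigenstates gives $\|\vec\xi_i\|^2=s(s+1)\sigma_i^2$.

The essential point is that the cross product in Eq. (5) can be inverted. The map $\vec V\mapsto i\vec S_i\times\vec V$ is the Hermitian operator $\vec S_i\cdot\vec t$, where $(t^b)_{ac}=i\epsilon_{abc}$ is a spin 1 acting on the vector index. Its eigenvalues are $s$, $-1$ and $-s-1$, the last being absent for $s=\frac12$. Applying it to $\vec g_i\rho^{1/2}$, we obtain

$$\|\vec g_i\|\le\frac{\sqrt{s(s+1)}}{\min(s,1)}\,\sigma_i ,\tag{6}$$

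which reads $\|\vec g_i\|\le\sqrt3\,\sigma_i$ for spin ½. A narrow line therefore forces a *linear* combination of spins nearly to annihilate the state. We first treat a perfectly sharp line.

**(A)** *The magnetic powder scattering is confined to $E=\Delta$ throughout an interval of $Q$ if and only if the following holds. After a rotation of the spin axes at each site, the sites split into clusters $A$, whose total spins $\vec S_A=\sum_{j\in A}\vec S_j$ satisfy $\vec S_A\rho=0$, and*

$$H=\frac\Delta2\sum_A\vec S_A^{\,2}+\sum_{A<B}\vec S_A\cdot K_{AB}\vec S_B+\text{const}\tag{7}$$

*for some matrices $K_{AB}$. No rotation is needed for isotropic exchange. If $s=\frac12$ and $\rho$ is a nondegenerate ground state, then $\rho$ is exactly a product of dimer singlets, and each dimer has exchange $\Delta$.*

To see this, consider a transition $m\to n$ with $\rho_m>0$ and $E_n-E_m\ne\Delta$. Its intensity at wavevector $\vec q$ is proportional to

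$$\Big|\,\vec q\times\sum_je^{i\vec q\cdot\vec r_j}\langle n|\vec S_j|m\rangle\Big|^2 .$$

If the powder average vanishes on an interval of $Q$, the expression vanishes on a shell of $\vec q$, and hence everywhere by analyticity. The functions $q_ae^{i\vec q\cdot\vec r_j}$ are linearly independent, so every $\langle n|\vec S_j|m\rangle$ is zero. Thus $\sigma_i=0$ for all $i$, and Eq. (6) gives $\vec g_i\rho=0$.

Now let $\mathfrak g$ be the set of operators $X=\sum_j\vec x_j\cdot\vec S_j$, with real $\vec x_j$, for which $X\rho=0$. It is closed under $i[\cdot,\cdot]$, so it is a Lie subalgebra of $su(2)^N$. It is therefore the direct sum of its center and of simple ideals. Such stabilizer algebras were analyzed by Lyons and Walck [10], and we give the short argument needed here.

Restriction to site $j$ maps $\mathfrak g$ onto $su(2)$, because $\vec g_j$ contains $\Delta\vec S_j$. The center then restricts to zero at every site and is trivial. Each simple ideal restricts at site $j$ either to zero or isomorphically. Exactly one does the latter, since distinct ideals commute. We group together the sites that belong to the same ideal. Automorphisms of $su(2)$ are rotations, so in suitable local axes the ideal of cluster $A$ is spanned by the components of $\vec S_A$.

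The components of $\vec g_i$ lie in $\mathfrak g$, so $\vec g_i=\sum_BK_{iB}\vec S_B$ for some matrices $K_{iB}$. Compare this with Eq. (5) for $i\in A$. The coefficient of $\vec S_i$ gives $K_{iA}=\Delta\mathbb 1$, so $J_{ij}=\Delta\mathbb 1$ inside a cluster. Between clusters, $J_{ij}=K_{iB}$ does not depend on $j\in B$. Because $J_{ij}=J_{ji}^T$, it does not depend on $i\in A$ either. This is Eq. (7). Conversely, Eq. (7) and $\vec S_A\rho=0$ give $\vec g_i\rho=0$, and so $\sigma_i=0$.

For isotropic exchange, the local rotations $O_i$ obey $J_{ij}O_iO_j^T=\Delta\mathbb 1$ within a cluster. They therefore coincide there and can be dropped. Finally, all states annihilated by every $\vec S_A$ have the same energy, so nondegeneracy requires each cluster to have exactly one singlet. For spin ½ this means two sites, which completes the proof.

The passage from $\sigma_i=0$ to Eq. (7) also works if $\Delta$ depends on the site. It is then constant within each cluster.

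Neither freedom left in (A) can be removed at zero temperature. A regular tetrahedron of edge $R$, which has a degenerate ground state, reproduces Eq. (1) exactly. The $K_{AB}$ are invisible as long as the singlet product remains the ground state. Reference [7] gives an example of a coupling hidden at zero temperature, and Eq. (7) lists all such couplings for the dimer spectrum. They appear on warming.

**(B)** *In the dimer case of (A), suppose that at one temperature $T>0$ the powder spectrum lies only at $E=0$ and $\pm\Delta$. Then every $K_{AB}$ vanishes, and the dimers are strictly isolated.*

Indeed, each $\vec S_A^{\,2}$ is conserved. The three states with a triplet on $B$ and singlets elsewhere are degenerate and thermally populated. Acting on them, the components of $\vec S_i$ with $i\in A$ generate all nine states with triplets on $A$ and $B$. The spectrum therefore contains $\Delta+\lambda$ for every eigenvalue $\lambda$ of $\vec S_A\cdot K_{AB}\vec S_B$ in that space. The hypothesis gives $\lambda\le0$. The operator is traceless, so all $\lambda$ vanish and $K_{AB}=0$.

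From here on the exchange is isotropic, and we write $C_{ij}=\langle\vec S_i\cdot\vec S_j\rangle$. The operator $\vec S_k\cdot(\vec S_i\times\vec S_j)$ is Hermitian for three distinct sites. It equals $-i\vec S_i\cdot\vec S_j$ for $k=j$, and $i\vec S_i\cdot\vec S_j$ for $k=i$. The equation of motion then gives the sum rule of Ref. [4] in the form

$${\rm Re}\,(\vec S_k,[H,\vec S_i])=J_{ik}C_{ik}\quad(k\ne i),\qquad s(s+1)\bar E_i=-\sum_jJ_{ij}C_{ij}.\tag{8}$$

With it we can show that the absence of a continuum is enough to make a triplet band flat.

**(C)** *From a nondegenerate singlet ground state $|0\rangle$, neutrons excite at least $N/2$ triplets. If they excite exactly $N/2$, as a triplet band with one level per pair of spins and no continuum would, then $|0\rangle$ is a product of dimer singlets and each site sees a single sharp line.*

Here the number of triplets means the dimension of the smallest $H$-invariant space containing all $S_j^z|0\rangle$. The algebra $\mathfrak g$ contains the total spin, so it again maps onto every site. It defines clusters with unrotated axes, each with at least two sites. The linear relations among the $S_j^z|0\rangle$ are precisely $S_A^z|0\rangle=0$. These vectors thus span at least $N/2$ dimensions, with equality only for a product of pair singlets, a count known for qubits [10].

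If their span is also invariant under $H$, take one vector $S_i^z|0\rangle$ from each pair as an orthogonal basis. In this basis $H$ is real. Its off-diagonal elements vanish by Eq. (8), because $C_{ik}=0$ between pairs. Each basis vector is therefore an eigenvector, which proves (C).

Real lines have a width, and we now turn to this case, taking $s=\frac12$. For a rotationally invariant state the powder intensity is proportional to $|F(Q)|^2S(Q,E)$, where

$$S(Q,E)=\frac1N\sum_{jk}\operatorname{sinc}(Qr_{jk})\,S_{jk}(E).$$

Let $w_{ij}=-4J_{ij}C_{ij}/(3\bar E_i)$ be the share of bond $ij$ in the first moment, so that $\sum_jw_{ij}=1$. For symmetry-equivalent sites, Eq. (8) gives

$$\int E\,S(Q,E)\,dE=\tfrac34\bar E\sum_jw_{ij}\,(1-\operatorname{sinc}Qr_{ij}).\tag{9}$$

Functions with different $r_{ij}$ are linearly independent on any interval. The share of each neighbor shell is thus fixed by the $Q$ dependence, without absolute normalization.

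We need two inequalities. Equation (8) gives ${\rm Re}(\vec S_k,\vec\xi_i)=(J_{ik}-\Delta)C_{ik}$, and so by the Schwarz inequality

$$|J_{ik}-\Delta|\,|C_{ik}|\le\tfrac34\sigma_i .\tag{10}$$

Next write $\vec g_i=\sum_jx^{(i)}_j\vec S_j$, with $x_i^{(i)}=\Delta$ and $x^{(i)}_j=J_{ij}$ otherwise. For any two sites $j\neq k$, put $\vec Y=\vec S_j\times\vec S_k$. The spin algebra gives

$$\sum_a[g_i^a,Y^a]=2i\,(x^{(i)}_j-x^{(i)}_k)\,\vec S_j\cdot\vec S_k,\qquad \vec Y^2=\tfrac38-\tfrac12\vec S_j\cdot\vec S_k .$$

The expectation of the commutator has modulus at most $2\|\vec g_i\|\|\vec Y\|$. With Eq. (6),

$$|x^{(i)}_j-x^{(i)}_k|\,|C_{jk}|\le\sigma_i\sqrt{\tfrac98-\tfrac32C_{jk}}\le\tfrac32\sigma_i .\tag{11}$$

Equation (11) constrains $J_{ij}$ even when $C_{ij}=0$, which is where the first moment gives no information. It makes the classification (A) stable.

**(D)** *Suppose that $\sigma_i\le\sigma=\epsilon\Delta$ and $\sum_j|J_{ij}|\le\Lambda\Delta$ at every site, with $\Lambda\ge1$.*

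*(i) If $\epsilon\le1/(72\Lambda^3)$, every $J_{ij}$ is within $72\Lambda^3\sigma$ of its value in a Hamiltonian of the form (7). Each cluster has an even number of spins, at most $3\Lambda$.*

*(ii) If no three ions are pairwise coupled by more than $\Delta/2$, and $\epsilon\le1/(10\Lambda)$, then each ion $i$ has exactly one partner $k$ with $J_{ik}>13\Delta/18$. Moreover $|J_{ik}-\Delta|\le\frac{10}9\Lambda\sigma$ and $\sum_{j\ne k}|w_{ij}|\le4\Lambda\epsilon$.*

For (i), link $j$ and $k$ whenever $|C_{jk}|\ge1/(8\Lambda^2)$, and take the connected components as clusters. By Eq. (11), each $x^{(i)}$ changes by at most $\eta=12\Lambda^2\sigma$ across a link.

Put $n_0=\lfloor2\Lambda\rfloor+1\le3\Lambda$, so that $n_0\eta\le\Delta/2$. A cluster with more than $n_0$ sites would contain a site $i$ and $n_0$ others within $n_0$ links of it. All of these would have $J_{ij}\ge\Delta/2$, contradicting $\sum_j|J_{ij}|\le\Lambda\Delta$. Clusters therefore have $n\le3\Lambda$ sites.

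It follows that $J_{ij}$ is within $3\Lambda\eta$ of $\Delta$ inside a cluster. Between two given clusters it varies by at most $6\Lambda\eta=72\Lambda^3\sigma$, as one sees by moving each end of the bond in turn. For $i\in A$, Eq. (8) gives

$$\Delta\langle\vec S_i\cdot\vec S_A\rangle=\tfrac34(\Delta-\bar E_i)+\sum_{j\in A,\,j\ne i}(\Delta-J_{ij})C_{ij}-\sum_{j\notin A}J_{ij}C_{ij}.$$

By Eq. (10) the right side is at most $\frac34n\sigma+\Delta/(8\Lambda)$. Summing over $i$ yields $\langle\vec S_A^{\,2}\rangle\le\frac3{32}+\frac38<\frac34$, which is impossible for odd $n$.

For (ii), we have $\bar E_i\ge0.9\Delta$, so Eq. (8) provides a site $k$ with $|C_{ik}|\ge0.675/\Lambda$. Equation (10) gives $|J_{ik}-\Delta|\le\frac{10}{9}\Lambda\sigma\le\Delta/9$. For any third site $j$, Eq. (11) applied to $x^{(j)}$ gives $|J_{ji}-J_{jk}|\le2\Delta/9$.

If $J_{ij}$ exceeded $13\Delta/18$, the sites $i,j,k$ would form a forbidden triangle. Hence $J_{ij}\le13\Delta/18$, and Eq. (10) gives $|C_{ij}|\le2.7\epsilon$. Therefore $\sum_{j\ne k}|w_{ij}|\le2.7\epsilon\Lambda/0.675=4\Lambda\epsilon$, which completes the proof.

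Two values of $\operatorname{sinc}$ differ by less than 1.22. Under (ii), the sum in Eq. (9) therefore differs from $1-\operatorname{sinc}Qr_{ik}$ by at most $5\Lambda\epsilon$ at every $Q$. The dimer profile, with $R$ the length of the dominant bond, is thus a consequence of a narrow line.

The constants in (D) are generous. When the share of a bond has been measured, sharper bounds hold with no assumption about the other couplings.

**(E)** *Take any bond $ik$, and measure $\sigma_i$ about $\Delta=\bar E_i>0$. Put $\epsilon=\sigma_i/\bar E_i$, $w=w_{ik}$ and $p=-4C_{ik}/3$, so that the pair is a singlet with probability $(1+3p)/4$. Then*

$$|w-p|\le\epsilon\sqrt{1-p^2},\qquad J_{ik}\,p=\bar E_i\,w ,\tag{12}$$

*and, if $p\neq0$, every third ion $j$ satisfies*

$$|J_{ji}-J_{jk}|\le\sigma_j\,\frac{\sqrt{2(1+p)}}{|p|}.\tag{13}$$

To derive Eq. (12), note that $(\vec S_i,\vec\xi_i)=0$ for this choice of $\Delta$. Hence

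$$(J_{ik}-\bar E_i)C_{ik}={\rm Re}(\vec S_k+p\vec S_i,\vec\xi_i),\qquad\|\vec S_k+p\vec S_i\|^2=\tfrac34(1-p^2).$$

The Schwarz inequality gives the first relation, and the second is the definition of $w$. Equation (13) is Eq. (11) with the sites relabeled.

In particular, if the first moment has the dimer form, so that $w=1$, and if $\epsilon<1$, then

$$p\ge\frac{1-\epsilon^2}{1+\epsilon^2},\qquad \bar E\le J_{ik}\le\bar E\,\frac{1+\epsilon^2}{1-\epsilon^2}.\tag{14}$$

The error of the dimer interpretation is then only of second order in the width.

These orders cannot be improved. An isolated dimer at low temperature has $w=1$ and $\epsilon^2=(1-p)(1+2p)/(2p^2)$. Thus $1-p\simeq\frac23\epsilon^2$, compared with $2\epsilon^2$ in Eq. (14). For Eq. (13), take

$$H=\Delta(\vec S_1\cdot\vec S_2+\vec S_3\cdot\vec S_4)+K\vec S_1\cdot(\vec S_3+\vec S_4)$$

with small $K$. The ground state is a singlet product, and $\vec g_3$ acts on it as $K\vec S_1$. Equation (5) gives $|J_{31}-J_{32}|=\sqrt2\,\sigma_3$, compared with the bound $2\sigma_3$. In this example the main line splits only at order $K^2/\Delta$, and $\sigma_3$ comes from a weak satellite near $2\Delta$. The full second moment therefore cannot be replaced by the width of the main peak.

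It remains to obtain the local width from a finite range $Q_1\le Q\le Q_2$. We adapt Ingham's construction for nonharmonic Fourier series [11]. The moments

$$I_n(Q)=\int(E-\Delta)^nS(Q,E)\,dE,\qquad n=0,2,$$

are nonnegative. They are the angular averages of $N^{-1}\|\sum_je^{i\vec q\cdot\vec r_j}\vec V_j\|^2$, with $\vec V_j=\vec S_j$ and $\vec V_j=\vec\xi_j$ respectively.

Let $d$ be the smallest distance between ions. Let $f(r)=(1-4r^2/d^2)^2$ for $r<d/2$, and zero otherwise, and let $\hat f(Q)$ be its three-dimensional Fourier transform. Denote averages with weight $\hat f^{\,2}Q^2dQ$ by $[\,\cdot\,]$, and set $P(Q)=(Q^2-Q_1^2)(Q_2^2-Q^2)$.

Both $f$ and $\nabla^2f$ are square integrable. So $\hat f^{\,2}$ and $P\hat f^{\,2}$ are transforms of continuous functions that vanish for $r\ge d$, and all terms with $j\ne k$ drop out of the averages:

$$[I_0]=\tfrac34,\qquad [PI_2]=\tfrac34\sigma^2[P].$$

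Here $\sigma^2$ is the site average of $\sigma_i^2$. Outside the measured range $PI_2\le0$ and $I_0\ge0$. Whenever $[P]>0$, we conclude that

$$\sigma^2\le\frac{\int_{Q_1}^{Q_2}P\,I_2\,\hat f^{\,2}Q^2\,dQ}{[P]\int_{Q_1}^{Q_2}I_0\,\hat f^{\,2}Q^2\,dQ}.\tag{15}$$

The intensity scale cancels. Elementary integrals of $f^2$, $|\nabla f|^2$ and $(\nabla^2f)^2$ give $[Q^2]=44/d^2$ and $[Q^4]=3960/d^4$.

For VODPO, $d=3.09$ Å, and the scans of Ref. [1] cover $Q=1.0$–$4.5$ Å⁻¹. Then $[P]=34.2$ Å⁻⁴ and $P\le92.7$ Å⁻⁴, so

$$\sigma\le1.65\,\max_{Q_1\le Q\le Q_2}\sqrt{I_2(Q)/I_0(Q)} .\tag{16}$$

The local width is at most 1.65 times the largest rms width among the constant-$Q$ scans. No assumption about the range of correlations enters.

We can now state a sufficient experimental criterion for the assignment of Ref. [1], taking the V sites to be equivalent. Suppose that $\epsilon\le0.2$ and that P2 carries a share $w\ge0.9$. Equation (12) gives $p>0.77$ and $0.9\bar E\le J_{\rm P2}\le1.17\bar E$. Equation (13) gives $|J_{\rm P1}-J'|<0.49\bar E$. Since P1 and P2 alternate along the $a$ axis, $J'$ is the coupling across a full lattice period, 7.41 Å. Apart from that remote coupling, P1 is then at most $0.55\,J_{\rm P2}$, whatever the other exchange constants may be.

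The published Gaussian FWHM of 2.05 meV at $Q=1.0$ Å⁻¹, with a resolution of 1.16 meV [1], corresponds to $\epsilon\approx0.09$. This suggests that the criterion is within reach, but we do not claim that it has been met. A Gaussian fit on a sloping background does not bound distant weight, and one percent of the intensity near $2\Delta$ would add 0.01 to $\epsilon^2$. The share $w$ must also be separated from those of nearby shells, which is harder at finite precision. We have analyzed no raw data. Statements (C)–(E) assume isotropic exchange, whereas (A) and (B) also cover static Dzyaloshinskii-Moriya terms.

In summary, we have shown that a single dispersionless neutron line forces the cluster Hamiltonian (7), and for spin ½ with a nondegenerate ground state it forces exact dimers. The only couplings it conceals are those between total cluster spins, and for dimers these are exposed at any nonzero temperature. For a line of finite width, Eqs. (12), (13) and (15) replace the dimer fit by inequalities that hold for every spin-½ Heisenberg Hamiltonian.

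The same inequalities apply to other gapped magnets that are available only as powders. They direct attention to the weak scattering near twice the gap, which limits interdimer exchange that neither the main line nor the first moment can detect.

---

[1] D. A. Tennant, S. E. Nagler, A. W. Garrett, T. Barnes and C. C. Torardi, Phys. Rev. Lett. **78**, 4998 (1997); cond-mat/9704093.

[2] A. Furrer and H. U. Güdel, J. Magn. Magn. Mater. **14**, 256 (1979). For larger clusters see J. T. Haraldsen, T. Barnes and J. L. Musfeldt, Phys. Rev. B **71**, 064403 (2005).

[3] A. W. Garrett, S. E. Nagler, D. A. Tennant, B. C. Sales and T. Barnes, Phys. Rev. Lett. **79**, 745 (1997).

[4] P. C. Hohenberg and W. F. Brinkman, Phys. Rev. B **10**, 128 (1974).

[5] For example, M. B. Stone *et al.*, Phys. Rev. B **65**, 064423 (2002); cond-mat/0103023.

[6] J. Quintanilla, arXiv:2202.02434; B. Murta and J. Fernández-Rossier, arXiv:2203.02437.

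[7] N. Paul, T. Schuster and J. Alicea, arXiv:2611.15859.

[8] H.-J. Schmidt, J. Phys. A **38**, 2123 (2005); F. Petrovich, R. Rossignoli and N. Canosa, arXiv:2311.04426.

[9] M. P. Gelfand, Phys. Rev. B **43**, 8644 (1991); A. Honecker, F. Mila and B. Normand, arXiv:1605.09392.

[10] D. W. Lyons and S. N. Walck, J. Phys. A **39**, 2443 (2006) and arXiv:1107.1372; S. N. Walck and D. W. Lyons, arXiv:0706.1785.

[11] A. E. Ingham, Math. Z. **41**, 367 (1936). For higher dimensions see V. Komornik and P. Loreti, *Fourier Series in Control Theory* (Springer, New York, 2005).
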